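\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp asymptotics for independent domination \\ in regular graphs of given chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The independent domination number $i(G)$ of a graph $G$ is the smallest size of a maximal independent set. A $k$-regular graph of order $n$ satisfies $i(G) \le \frac12 n$, and $K_{k,k}$ is the only connected graph that attains this bound. For $k=3$, Bre\v{s}ar, Dravec and Henning recently lowered the bound to $\frac38 n$ for all other connected graphs except the $5$-prism. We study the same problem for large degrees and show that it is governed by the chromatic number. Among connected $k$-regular graphs other than $K_{k,k}$ with chromatic number at most $q$, the supremum of $i(G)/n$ is
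\[
\frac12 - \frac{1+o(1)}{q \log_2 (k/q)} \qquad \text{as } k/q \to \infty .
\]
In particular, for bipartite graphs it is $\frac12 - \frac{1+o(1)}{2\log_2 k}$. For triangle-free graphs it is $\frac12 - \Theta(\frac{\log k}{k})$. We also obtain sharp asymptotics for the largest ratio of $i(G)$ to the domination number.
\end{abstract}

\section{Introduction}

A set of vertices \emph{dominates} a graph $G$ if each remaining vertex has a neighbor in it, and the \emph{domination number} $\gamma(G)$ is the least size of such a set. An \emph{ID-set} is a dominating set whose vertices are pairwise nonadjacent, which is the same thing as a maximal independent set. The least size of an ID-set is the \emph{independent domination number} $i(G)$. We refer to~\cite{GH} for a survey.

All graphs are finite and simple. We write $N(v)$ for the set of neighbors of a vertex $v$, and $N(S)$ for the set of vertices with a neighbor in $S$. Two vertices $u$ and $v$ are \emph{twins} if $N(u)=N(v)$, and the equivalence classes of this relation are the \emph{twin classes}. To \emph{join} two sets is to add all edges between them. We put $[L]=\{1,\dots,L\}$. The symbol $\log$ denotes the logarithm to base~$2$, and $\ln$ is the natural logarithm.

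\section{Motivation and known results}

Rosenfeld~\cite{Ro} observed that a regular graph of order $n$ and positive degree satisfies $i(G)\le \frac12 n$. Among connected $k$-regular graphs, only $K_{k,k}$ attains this bound. Much of the work on independent domination in regular graphs asks how far the bound drops once $K_{k,k}$ is excluded.

For cubic graphs, Lam, Shiu and Sun~\cite{LSS} proved the bound $\frac25 n$. The following sharp result, conjectured in~\cite{GH}, is the starting point of this paper.

\begin{theorem}[\cite{BDH}]\label{t:BDH}
Apart from $K_{3,3}$ and $C_5 \,\Box\, K_2$, every connected cubic graph $G$ of order $n$ has $i(G)\le \frac38 n$.
\end{theorem}

Cho, Choi and Park extended the bound of Lam, Shiu and Sun to all degrees.

\begin{theorem}[\cite{CCP}]\label{t:CCP}
For $k\ge3$, every connected $k$-regular graph $G\ne K_{k,k}$ of order $n$ has $i(G)\le \frac{k-1}{2k-1}n$.
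\end{theorem}

Goddard, Henning, Lyle and Southey~\cite{GHLS} asked whether the best constant tends to $\frac12$ as $k$ grows. To our knowledge, this was first confirmed in the thesis of Blumenthal~\cite{Bl}. The same four authors expected bipartite graphs to behave better than general ones.

\begin{conjecture}[\cite{GHLS}]\label{c:bip}
Every connected bipartite cubic graph $G \ne K_{3,3}$ of order $n$ has $i(G)\le\frac{4}{11}n$.
\end{conjecture}

For bipartite graphs of large degree, we know of no upper bound better than Theorem~\ref{t:CCP}, and of no examples for which $i(G)/n$ tends to $\frac12$. Blowing up the vertices of $C_{10}$ gives the ratio $\frac25$ for every even~$k$.

A companion problem concerns the ratio $i(G)/\gamma(G)$. Knor, \v{S}krekovski and Tepeh~\cite{KST} proved that it is at most $k/2$ for connected $k$-regular graphs with $k \ge 3$, with equality only for $K_{k,k}$. The question of how much can be gained by excluding $K_{k,k}$ is studied in~\cite{CCP,BV}.

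\section{Main results}

For integers $k,q\ge2$, let $\cG(k,q)$ be the class of connected $k$-regular graphs, other than $K_{k,k}$, with chromatic number at most $q$. Let $c(k,q)$ be the supremum of $i(G)/|V(G)|$ over this class. Our main theorem determines the distance of $c(k,q)$ from $\frac12$, including the leading constant, whenever $k/q$ is large.

\begin{theorem}\label{t:main}
For every $\eps \in (0,1)$ there is a constant $K$ such that the following hold for all integers $q\ge2$ and $k\ge Kq$.
\begin{enumerate}
\item[\rm(a)] Every $G\in\cG(k,q)$ of order $n$ satisfies
$\displaystyle i(G)\le\Big(\frac12-\frac{1-\eps}{q\log(k/q)}\Big)n$.
\item[\rm(b)] Infinitely many $G\in\cG(k,q)$ satisfy
$\displaystyle i(G)\ge\Big(\frac12-\frac{1+\eps}{q\log(k/q)}\Big)n$, where $n$ is the order of $G$.
\end{enumerate}
\end{theorem}

The order of magnitude is then known for all values of the parameters.

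\begin{corollary}\label{c:all}
Uniformly for $k\ge3$ and $2\le q\le k$, we have $\frac12-c(k,q)=\Theta\big(\frac{1}{q\log(2k/q)}\big)$.
\end{corollary}

Thus no constant below $\frac12$ can replace the $\frac4{11}$ of Conjecture~\ref{c:bip} for all degrees. On the other hand, the gap for bipartite graphs has order $1/\log k$, whereas for general graphs it has order $1/k$. In the bipartite case we give explicit bounds. The upper bound improves Theorem~\ref{t:CCP} for every $k\ge12$.

\begin{theorem}\label{t:bip}
For $k\ge2$, every connected bipartite $k$-regular graph $G\ne K_{k,k}$ of order $n$ satisfies
\[
i(G)\le\frac n2\Big(1-\frac1{\log k+18}\Big).
\]
If $\lambda=\log k-\log\log k-10$ is positive, then infinitely many such graphs satisfy $i(G)\ge\frac n2(1-\frac1\lambda)$.
\end{theorem}

Triangle-free graphs form a third regime.

\begin{theorem}\label{t:tri}
Among connected triangle-free $k$-regular graphs $G\ne K_{k,k}$ with $k\ge6$, the supremum of $i(G)/|V(G)|$ is $\frac12-\Theta(\frac{\log k}{k})$.
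\end{theorem}

The graphs in Theorem~\ref{t:main}(b) have small dominating sets, and this yields the corresponding result for $i/\gamma$.

\begin{theorem}\label{t:ratio}
As $k/q\to\infty$, the supremum of $i(G)/\gamma(G)$ over $\cG(k,q)$ is
\[
\frac k2-(1+o(1))\frac{k}{q\log(k/q)},
\]
and the same holds if finitely many graphs are removed from each class. Moreover, for every $k\ge8$, infinitely many connected $k$-regular graphs satisfy $i(G)/\gamma(G)\ge\frac k2-14$.
\end{theorem}

These results concern large degrees. They do not imply Theorem~\ref{t:BDH}. They also leave open Conjecture~\ref{c:bip} and Verstra\"ete's conjecture that $i(G)\le\frac13n$ for cubic graphs of girth at least six (see~\cite{GH}; the version for $\gamma$ is proved in~\cite{CSZ}).

We outline the proofs in Section~\ref{s:over}. Section~\ref{s:family} describes the extremal family, and Section~\ref{s:key} proves Theorem~\ref{t:main}(a), which is our key result. The remaining statements are proved in Section~\ref{s:rest}.

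\section{Overview of the proofs}\label{s:over}

\subsection{Shielded edges}

An independent set $S$ \emph{shields} an edge if both ends of the edge lie in $N(S)$. All our upper bounds rest on the following form of Rosenfeld's count.

\begin{fact}\label{f:shield}
Let $G$ be a $k$-regular graph of order $n$, where $k \ge 1$. If some independent set shields at least a fraction $\rho$ of the edges, then $i(G)\le\frac n2(1-\rho)$.
\end{fact}

\begin{proof}
Extend the set to an ID-set $I$. Exactly $k|I|$ of the $kn/2$ edges meet $I$, and no shielded edge does.
\end{proof}

\subsection{Cores and scales}

A simple random choice shields an edge with probability of order $1/q$, unless both of its ends have nearly $k$ twins. The exceptional edges form large complete bipartite subgraphs, which we call cores. Each core extends to a copy of $K_{k,k}$ with some edges missing, and choosing both ends of a missing edge shields the whole core.

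The difficulty is that the choices made for different cores may be adjacent. We select one missing edge for each core and give it a scale, so that a weighted count of the adjacencies is at most the number of cores. A sparse random sample then deals with one end of each missing edge, and a color class deals with the other. The color class costs a factor $q$. The relevant scales lie between $\sqrt q$ and $\sqrt k$, and choosing the sampling rate at random costs a factor $\frac12\log(k/q)$. The extremal family shows that both losses are unavoidable.

Sampling at a randomly chosen scale is a known device, used for example in radio broadcasting~\cite{BGI} and for the unique coverage problem~\cite{DFHS}.

\section{The extremal family}\label{s:family}

Fix integers $q\ge2$, $L\ge1$ and $k\ge q4^L$, and put
\[
\theta=\frac{q4^L}{k},\qquad a=2^L-1,\qquad b=(q-1)a^2,\qquad D=k-q+1 .
\]
We have $\theta\le1$, \ $b<\theta k$, \ $qa\le\frac12\theta k$, and $D\ge\max\{q,k/2\}$.

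\subsection{Cells and clusters}

Let $c\in\mathbb Z_q$ and $j\in[L]$. Take a copy of $K_{k,k}$ with partite sets $P_{c,j}$ and $Q_{c,j}$, and choose $X_{c,j}\subset P_{c,j}$ and $Y_{c,j}\subset Q_{c,j}$ with
\[
|X_{c,j}|=2^{L-j}\qquad\text{and}\qquad |Y_{c,j}|=2^{j-1}(q-1)a .
\]
Delete all edges between $X_{c,j}$ and $Y_{c,j}$. The result is a \emph{cell} of \emph{index} $c$. Note that $\sum_j|X_{c,j}|=a$ and $\sum_j|Y_{c,j}|=b$. In particular both subsets are proper, so each cell is connected.

A \emph{cluster} is obtained from the disjoint union of these $qL$ cells by two operations.
\begin{itemize}
\item Join $X_{c,j}$ to $X_{c',j'}$ whenever $c\ne c'$.
\item Join $Y_{c,j}$ to $X_{c,j'}$ whenever $j<j'$.
\end{itemize}
A vertex of $X_{c,j}$ receives $(q-1)a+(2^{j-1}-1)(q-1)a=|Y_{c,j}|$ new edges, so its degree is $k$ again. A vertex of $Y_{c,j}$ receives $\sum_{j'>j}2^{L-j'}=|X_{c,j}|-1$ new edges, so its degree is $k-1$. Hence a cluster is connected and has $b$ vertices of degree $k-1$ for each index. All its other vertices have degree $k$.

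\subsection{The graphs $G_M$}

For an integer $M\ge1$, take $MD$ clusters and $Mb$ copies of $K_q$, numbered $0,\dots,Mb-1$. Label the vertices of each $K_q$ by $\mathbb Z_q$. For each index $c$, number the $MDb$ vertices of degree $k-1$ and index $c$ by the residues modulo $MDb$. Do this so that each cluster receives $b$ consecutive numbers, the same ones for every $c$. Now join vertex $c$ of clique $p$ to the vertices of index $c$ with numbers
\[
pD,\dots,pD+D-1\quad\text{if }c=0,\qquad\qquad pD+1,\dots,pD+D\quad\text{if }c\ne0 .
\]
Call the resulting graph $G_M$.

\begin{proposition}\label{p:family}
The graph $G=G_M$ belongs to $\cG(k,q)$. If $n$ is its order, then both $i(G)/n$ and $i(G)/(k\gamma(G))$ are at least
\[
\frac12-\frac{1+4\theta}{2qL}.
\]
\end{proposition}

\begin{proof}
The graph is $k$-regular and has more than $2k$ vertices. Cliques $p$ and $p+1$ both have a neighbor in the cluster containing the number $(p+1)D$, and every cluster has a neighbor in some clique. Thus $G$ is connected. Give color $c$ to the sets $P_{c,j}$ and to vertex $c$ of each clique, and color $c+1$ to the sets $Q_{c,j}$. This is a proper coloring by $\mathbb Z_q$.

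Let $u=MD$ be the number of clusters, so that there are $ub/D$ cliques. Let $I$ be an ID-set. Call a cell \emph{mixed} if $I$ meets both of its partite sets. In that case $I$ meets both $X_{c,j}$ and $Y_{c,j}$, because $I$ is independent. The two joining operations therefore imply that each cluster has at most one mixed cell.

Call a vertex of a cell \emph{helped} if it has a neighbor in $I$ outside that cell. If a cell is not mixed, then $I$ misses one of its partite sets, and each of the $k$ vertices of the other partite set is in $I$ or is helped. We count the helped vertices.
\begin{itemize}
\item At most $uqa$ of them lie in the sets $X_{c,j}$.
\item Within one cluster, $I$ meets the sets $X_{c,j}$ for at most one index $c$. Hence at most $ub$ vertices of the sets $Y_{c,j}$ are helped from within their cluster.
\item The set $I$ has at most one vertex in each clique, so the cliques help at most $(ub/D)D=ub$ vertices.
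\end{itemize}
It follows that
\[
i(G)\ge u\big(k(qL-1)-qa-2b\big)\ge uk(qL-1-3\theta).
\]

A cell is dominated by one vertex of $P_{c,j}\setminus X_{c,j}$ together with one vertex of $Q_{c,j}\setminus Y_{c,j}$, and a clique is dominated by one vertex. So $\gamma(G)\le u(2qL+b/D)$, while $n=u(2kqL+qb/D)$. Both $n$ and $k\gamma(G)$ are thus at most $2uk(qL+\theta)$. If $qL<1+3\theta$, the stated bound is negative. Otherwise both ratios are at least
\[
\frac{qL-1-3\theta}{2(qL+\theta)}=\frac12-\frac{1+4\theta}{2(qL+\theta)}\ge\frac12-\frac{1+4\theta}{2qL}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
Choose $L$ maximal with $q4^L\le\eps k/8$. Then $1+4\theta\le1+\eps/2$ and $2L>\log(k/q)-\log(32/\eps)$. When $k/q$ is large enough, we have $L \ge 1$ and
\begin{equation}\label{e:L}
\frac{1+4\theta}{2qL}\le\frac{1+\eps}{q\log(k/q)} .
\end{equation}
Now apply Proposition~\ref{p:family} for $M=1,2,\dots$.
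\end{proof}

\section{Proof of the key result}\label{s:key}

Throughout this section $G\in\cG(k,q)$ has $m$ edges, and $0<\delta\le\frac12$. Fix a proper $q$-coloring of $G$. Let $C$ be one of its $q$ color classes, chosen uniformly at random and independently of all other random choices. For every independent set $X$, the set
\[
X^+=X\cup\big(C\setminus N(X)\big)
\]
is independent. We divide the proof into three parts.

\subsection{Part 1: Twin classes and cores}

A twin class is an independent set of at most $k$ vertices, and a vertex adjacent to one of its members is adjacent to all of them. Call a twin class \emph{large} if it has more than $(1-\delta)k$ vertices. Since $\delta\le\frac12$, no vertex is adjacent to two large classes.

A \emph{core} is a pair $\{T,T'\}$ of adjacent large classes, and the edges between $T$ and $T'$ are its \emph{core edges}. A core has between $(1-\delta)^2k^2$ and $k^2$ core edges, and each large class lies in at most one core. Let $\nu$ be the number of cores.

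\begin{claim}\label{cl:small}
Some independent set shields at least a fraction $\delta/(12q)$ of the edges that are not core edges.
\end{claim}

\begin{proof}
Mark each vertex independently with probability $p=1/(6k)$, and let $X$ be the set of marked vertices with no marked neighbor.

Let $ab$ be an edge such that the twin class of $b$ is not large. At least $\delta k$ vertices $r\in N(a)$ are not twins of $b$. Since $G$ is regular, for each of them we can fix a vertex $r'\in N(b)\setminus N(r)$. Let $E_r$ be the event that $r$ is the only marked vertex of $N(a)\cup N(r)\cup N(r')$. These events are pairwise disjoint, and each has probability at least $p(1-3kp)=1/(12k)$.

If $E_r$ occurs, then $r\in X$ and $r'\notin N(X)$, because $r\notin N(r)\cup N(r')$. If in addition $r'\in C$, then $X^+$ contains $r$ and $r'$, and so it shields $ab$. Hence $ab$ is shielded with probability at least $\delta/(12q)$. The claim follows by linearity of expectation.
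\end{proof}

For a core $\{T,T'\}$, put $R=N(T')\setminus T$ and $R'=N(T)\setminus T'$, and call $R\cup R'$ its \emph{rim}. A rim vertex is adjacent to exactly one large class. Hence $R$ and $R'$ are disjoint, and so are the rims of different cores. No rim vertex lies in a large class, since otherwise the vertices of $T$ or of $T'$ would be adjacent to two large classes.

Let $F$ be the bipartite graph on $R\cup R'$ whose edges are the pairs $xy$ with $x\in R$, $y\in R'$ and $xy\notin E(G)$. We call these pairs the \emph{missing edges} of the core. We write $d(x)$ for the degree of a rim vertex $x$ in the graph $F$ of its core.

\begin{claim}\label{cl:core}
The following hold for every core.
\begin{enumerate}
\item[\rm(a)] Each rim vertex $x$ satisfies $1\le d(x)\le k$ and has at most $d(x)$ neighbors in the rims of other cores.
\item[\rm(b)] The core has a missing edge.
\item[\rm(c)] An independent set that contains both ends of a missing edge shields all edges of the core.
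\end{enumerate}
\end{claim}

\begin{proof}
Let $x\in R$; the case $x \in R'$ is symmetric. The set $N(T)=T'\cup R'$ has $k$ vertices, and $x$ is adjacent to all but $d(x)$ of them. So $x$ has exactly $d(x)$ neighbors outside $N(T)$, and these include its neighbors in other rims. If $d(x)=0$, then $N(x)=N(T)$ and so $x\in T$, a contradiction. This proves~(a).

If there is no missing edge, then the rim is empty by~(a). Since $G$ is connected, this gives $G=K_{k,k}$, which is excluded. This proves~(b). Part~(c) holds because each vertex of $R$ is adjacent to all of $T'$, and each vertex of $R'$ is adjacent to all of $T$.
\end{proof}

\subsection{Part 2: One missing edge for each core}

Suppose that one missing edge has been selected for each core. We call the selected missing edges \emph{pairs}. For a pair $xy$, put
\[
\phi(x)=\sqrt{d(y)/d(x)}\qquad\text{and}\qquad\phi(y)=\sqrt{d(x)/d(y)} .
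\]
A \emph{link} is an edge $xz$ of $G$ whose ends belong to different pairs, and its \emph{weight} is $\phi(x)\phi(z)$.

\begin{claim}\label{cl:pairs}
The pairs can be selected so that the total weight of the links is at most $\nu$.
\end{claim}

\begin{proof}
For a core with missing-edge graph $F$, let $Z=\sum_{xy\in E(F)}\frac1{d(x)d(y)}$. By the Cauchy--Schwarz inequality,
\[
|E(F)|^2\le Z\sum_{xy\in E(F)}d(x)d(y)\le Z\Big(\sum_{x\in R}d(x)\Big)\Big(\sum_{y\in R'}d(y)\Big)=Z\,|E(F)|^2 .
\]
Thus $Z\ge1$. Select the missing edge $xy$ with probability $1/(Zd(x)d(y))$, independently for different cores. Put $\phi=0$ on the rim vertices that are not selected. The expectation of $\phi(x)$ is
\[
\mu(x)=\frac1{Z\,d(x)^{3/2}}\sum_{y\in N_F(x)}\frac1{\sqrt{d(y)}} .
\]
A second application of the Cauchy--Schwarz inequality gives
\[
d(x)\mu(x)^2\le\frac1{Z^2}\sum_{y\in N_F(x)}\frac1{d(x)d(y)} .
\]
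Hence the sum of $d(x)\mu(x)^2$ over the rim of one core is at most $2/Z\le2$.

By independence, the expected total weight of the links is $\sum\mu(x)\mu(z)$, where the sum is over the edges $xz$ of $G$ between different rims. By Claim~\ref{cl:core}(a),
\[
\sum_{xz}\mu(x)\mu(z)\le\frac12\sum_{xz}\big(\mu(x)^2+\mu(z)^2\big)\le\frac12\sum_xd(x)\mu(x)^2\le\nu . \qedhere
\]
\end{proof}

Fix a selection as in Claim~\ref{cl:pairs}. Name the ends of a pair $e$ as its \emph{high end} $h_e$ and its \emph{low end} $l_e$, in such a way that $d(h_e)\ge d(l_e)$. The \emph{scale} of $e$ is $W_e=\sqrt{d(h_e)/d(l_e)}$. Thus
\[
1\le W_e\le\sqrt k,\qquad\phi(l_e)=W_e,\qquad\phi(h_e)=1/W_e .
\]

\subsection{Part 3: Many pairs in one independent set}

We use Tur\'an's theorem in the following form: a graph with $v \ge 1$ vertices and $w$ edges has an independent set of size at least $v^2/(2w+v)$. Assume from now on that $k\ge q$ and $\delta\le\frac14$, and put
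\[
\ell=\frac12\ln\frac kq+2\ln\frac1\delta,\qquad
g_\delta(r)=\int_\delta^{1/\delta}(1-e^{-u})\,e^{-ru}\,\frac{du}u,\qquad
\kappa_\delta=(1-2\delta)\,g_\delta\Big(\frac1{1-2\delta}\Big).
\]
The function $g_\delta$ is convex and decreasing. By dominated convergence and Frullani's integral,
\begin{equation}\label{e:frullani}
\lim_{\delta\to0}\kappa_\delta=\int_0^\infty\frac{e^{-u}-e^{-2u}}u\,du=\ln2 .
\end{equation}

\begin{claim}\label{cl:many}
Some independent set contains both ends of at least $\dfrac\nu q\min\Big\{\dfrac{\delta^3}3,\dfrac{\kappa_\delta}\ell\Big\}$ pairs.
\end{claim}

\begin{proof}
We may assume that $\nu\ge1$. Call a pair $e$ \emph{light} if $W_e^2\le q/\delta$.

Suppose first that at least $\delta\nu$ pairs are light. A link between two light pairs has weight at least $\delta/q$, so there are at most $q\nu/\delta$ such links. By Tur\'an's theorem, we can find at least
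\[
\frac{(\delta\nu)^2}{2q\nu/\delta+\nu}\ge\frac{\delta^3\nu}{3q}
\]
light pairs with no link between them. Their union is independent, as required.

Suppose now that fewer than $\delta\nu$ pairs are light, and discard them. A link between the low ends of two remaining pairs has weight greater than $q/\delta$. So there are at most $\delta\nu$ such links, and we discard one pair from each of them. We are left with a set $\cP$ of at least $(1-2\delta)\nu$ pairs. Their low ends form an independent set, and their scales lie in $[\sqrt q,\sqrt k]$. For $e\in\cP$, let
\[
r_e=\frac1{W_e}\sum_{f\in\cP:\ l_f\in N(h_e)}W_f .
\]
This is a sum of weights of links, and no link is counted for two different pairs $e$. Hence $\sum_{e\in\cP}r_e\le\nu$, and the average of the numbers $r_e$ is at most $1/(1-2\delta)$.

Choose $t$ at random between $\delta/\sqrt k$ and $1/(\delta\sqrt q)$, with $\ln t$ uniformly distributed. The range of $\ln t$ has length $\ell$. Given $t$, activate each pair $e\in\cP$ independently with probability $1-e^{-tW_e}$. Let $X$ be the set of low ends of the active pairs.

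The independent set $X^+$ contains both ends of $e$ if $e$ is active, $h_e\in C$, and no pair $f$ with $l_f\in N(h_e)$ is active. Since $l_e\notin N(h_e)$, these three events are independent given $t$. They occur together with probability
\[
\frac1q\,(1-e^{-tW_e})\,e^{-r_etW_e}.
\]
As $t$ varies, $u=tW_e$ covers the interval $[\delta,1/\delta]$. So the unconditional probability is at least $g_\delta(r_e)/(q\ell)$. By Jensen's inequality, the expected number of pairs contained in $X^+$ is at least
\[
\frac1{q\ell}\sum_{e\in\cP}g_\delta(r_e)\ge\frac{|\cP|}{q\ell}\,g_\delta\Big(\frac1{1-2\delta}\Big)\ge\frac{\nu\kappa_\delta}{q\ell}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
By~\eqref{e:frullani}, we can choose $\delta\le\frac14$, depending only on $\eps$, such that $(1-\delta)^3\kappa_\delta\ge(1-\eps/2)\ln2$.

If at least $\delta m$ edges are not core edges, then Claim~\ref{cl:small} gives an independent set that shields at least $\delta^2m/(12q)$ edges. Otherwise $\nu\ge(1-\delta)m/k^2$. In this case we take the set given by Claim~\ref{cl:many}. By Claim~\ref{cl:core}(c), each pair that it contains accounts for at least $(1-\delta)^2k^2$ shielded edges. In both cases, some independent set shields at least the fraction
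\[
\rho=\frac1q\min\Big\{\frac{\delta^2}{12},\ \frac{(1-\delta)^3\delta^3}3,\ \frac{(1-\delta)^3\kappa_\delta}\ell\Big\}
\]
of the edges. If $k/q$ is large enough in terms of $\eps$, then the third term is the smallest and $\ell\le\frac12(1+\eps/2)\ln(k/q)$. Therefore
\[
\rho\ge\frac{2(1-\eps)\ln2}{q\ln(k/q)}=\frac{2(1-\eps)}{q\log(k/q)},
\]
and Fact~\ref{f:shield} completes the proof.
\end{proof}

The proof uses only that $C$ is a random independent set containing each vertex with probability at least $1/q$. Hence Theorem~\ref{t:main}(a) remains true when $q$ is a bound on the fractional chromatic number.

\section{Proofs of the remaining results}\label{s:rest}

\subsection{All values of $q$, and the ratio $i/\gamma$}

\begin{proof}[Proof of Corollary~\ref{c:all}]
Let $K \ge 2$ be given by Theorem~\ref{t:main} for $\eps=\frac12$. That theorem covers the case $k\ge Kq$. For $k<Kq$ we must show that the gap $\frac12-c(k,q)$ is $\Theta(1/q)$.

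Theorem~\ref{t:CCP} shows that the gap is at least $1/(4k)\ge1/(4Kq)$. If $k\ge8$, apply Proposition~\ref{p:family} with $L=1$ and with $q'=\min\{q,\lfloor k/4\rfloor\}\ge q/6$ in place of $q$. It shows that the gap is at most $5/(2q')\le15/q$. If $k<8$, the gap is at most $\frac12$, since $\cG(k,q)$ contains $K_{k+1,k+1}$ minus a perfect matching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ratio}]
Every $k$-regular graph of order $n$ has $\gamma(G)\ge n/(k+1)$. So Theorem~\ref{t:main}(a) gives
\[
\frac{i(G)}{\gamma(G)}\le\frac k2+\frac12-\frac{(1-\eps)k}{q\log(k/q)} .
\]
The last term is unbounded as $k/q\to\infty$, so it absorbs the $\frac12$. The matching lower bound, for infinitely many graphs, follows from Proposition~\ref{p:family} and~\eqref{e:L}.

For the final statement take $L=1$ and $q=\lfloor k/4\rfloor$. Then $k/q\le\frac{11}2$, and Proposition~\ref{p:family} gives $i(G_M)/\gamma(G_M)\ge\frac k2-\frac{5k}{2q}>\frac k2-14$.
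\end{proof}

\subsection{Bipartite graphs}

\begin{proof}[Proof of Theorem~\ref{t:bip}]
For the lower bound, take $q=2$ and choose $L$ maximal with $4^L\le k/\log k$. Then $\theta\le2/\log k$ and $\lambda+8<2L\le\log k$. Proposition~\ref{p:family} gives
\[
1-\frac{2i(G_M)}n\le\frac{1+8/\log k}{2L}\le\frac1{2L-8}\le\frac1\lambda .
\]

For the upper bound, let $A$ and $B$ be the partite sets of $G$, and define cores with $\delta=\frac12$. For $P\subseteq A$ and $0<x<1$, put each vertex of $P$ into a set $X$ independently with probability $1-x$. Let $S(P,x)$ be the independent set $X\cup(B\setminus N(X))$.

\begin{claim}\label{cl:bip}
Let $ab$ be an edge with $a\in A$. Suppose that $b$ has $s$ neighbors in $P$ that are not twins of $a$, and that every neighbor of $a$ has at most $t$ neighbors in $P$. Then $S(P,x)$ shields $ab$ with probability at least $(1-x^s)x^t$.
\end{claim}

\begin{proof}
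Let $r_1,\dots,r_s$ be these neighbors of $b$, and choose $r_j'\in N(a)\setminus N(r_j)$. Consider the event that $X$ contains $r_j$, none of $r_1,\dots,r_{j-1}$, and no neighbor of $r_j'$. It has probability at least $(1-x)x^{j-1}x^t$. If it occurs, then $r_j,r_j'\in S(P,x)$, and so $ab$ is shielded. The $s$ events are disjoint, and we sum over $j$.
\end{proof}

We now give weights to several random independent sets, so that for every edge the weighted sum of the shielding probabilities is at least $1$.

Suppose that $ab$ is not a core edge. If the twin class of $a$ is not large, apply Claim~\ref{cl:bip} with $P=A$, \ $x=(2/3)^{2/k}$, \ $s\ge k/2$ and $t=k$. The edge is shielded with probability at least $\frac13\cdot\frac49=\frac4{27}$. Give weight $\frac{27}4$ to this random set, and the same weight to the one obtained by exchanging the roles of $A$ and $B$.

Suppose next that $ab$ is a core edge, and let $T$ be the twin class of $a$. Let $P$ be the set of vertices of $A$ that lie in no large class, and let $s=k-|T|$. By Claim~\ref{cl:core}, we have $1\le s<k/2$. The $s$ vertices of $N(b)\setminus T$ are rim vertices, so they lie in $P$. Every neighbor of $a$ is adjacent to all of $T$, so it has at most $s$ neighbors in $P$.

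Put $J=\lceil\log k\rceil-1$, and let $x_j=2^{-2^{-j}}$ for $0\le j\le J$. By Claim~\ref{cl:bip}, the set $S(P,x_j)$ shields $ab$ with probability at least $f_j=x_j^s-x_j^{2s}$. Write $y=x_J^s$, and note that $y\ge\frac12$ because $2^J\ge k/2$. Since $x_j^2=x_{j-1}$, the sum of the $f_j$ telescopes, and
\[
\sum_{j=0}^Jf_j=y-4^{-s},\qquad f_0=2^{-s}(1-2^{-s})\ge4^{-s},\qquad2f_J=2y(1-y)\ge1-y .
\]
These three quantities add up to at least $1$. So we give weight $1$ to each set $S(P,x_j)$, an extra weight $1$ to $S(P,x_0)$, and an extra weight $2$ to $S(P,x_J)$.

The total weight is $\frac{27}2+J+4<\log k+18$. Hence some independent set shields at least a fraction $1/(\log k+18)$ of the edges, and Fact~\ref{f:shield} applies.
\end{proof}

\subsection{Triangle-free graphs}

We use three known results. All implied constants are absolute.
\begin{enumerate}
\item[(i)] A triangle-free graph of maximum degree $k\ge2$ has chromatic number $O(k/\log k)$. This is due to Johansson; see Molloy~\cite{Mo}.
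\item[(ii)] A triangle-free graph on $v$ vertices with average degree at most $\Delta$, where $\Delta\ge10$, has an independent set of size $\Omega(v\log\Delta/\Delta)$. This is due to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}.
\item[(iii)] For every $d\ge3$ there are $d$-regular graphs of arbitrarily large girth whose independence number is $O(\log d/d)$ times their order. This is due to Bollob\'as~\cite{Bo}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:tri}]
Let $G\ne K_{k,k}$ be connected, triangle-free and $k$-regular, with $m$ edges. By Fact~\ref{f:shield}, the upper bound follows once we shield $\Omega(m\log k/k)$ edges. Define cores with $\delta=\frac12$. If at least $m/2$ edges are not core edges, then Claim~\ref{cl:small} and~(i) suffice. Otherwise $\nu\ge m/(2k^2)$. Select pairs as in Claim~\ref{cl:pairs}. Each core has at least $k^2/4$ edges, so it is enough to find $\Omega(\nu\log k/k)$ pairs with no link between them.

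For each integer $s\ge0$ with $4^s\le k$, let $\cP_s$ be the set of pairs $e$ with $k/4^{s+1}<W_e^2\le k/4^s$. These sets partition the pairs. Since $\sum_{s\ge0}2^{-s/4}<7$, there is an $s$ with $|\cP_s|=\tau\nu$ and $\tau\ge2^{-s/4}/7$.

Within $\cP_s$, every link that has a low end has weight at least $\frac12$, so there are at most $2\nu$ such links. By Tur\'an's theorem, we can keep at least $\tau^2\nu/5$ pairs of $\cP_s$ so that every remaining link joins two high ends. These links have weight at least $4^s/k$, so there are at most $k\nu/4^s$ of them. The remaining high ends therefore induce a triangle-free graph of average degree at most $\Delta=10k/(4^s\tau^2)$, and $\Delta\ge10$. By~(ii), we obtain
\[
\Omega\Big(\frac{\tau^44^s\nu}k\log\frac{10k}{4^s}\Big)=\Omega\Big(\frac\nu k\cdot2^s\log\frac{10k}{4^s}\Big)=\Omega\Big(\frac{\nu\log k}k\Big)
\]
pairs with no link between them. The last step holds because $2^s\log(10k/4^s)$ increases with the integer $s$ as long as $4^s\le k$.

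For the lower bound, let $d=\lfloor k/2\rfloor$. By~(iii), after passing to a component, there is a connected triangle-free $d$-regular graph $H$ of order $h>2k$ whose independence number is $\alpha=O(h\log k/k)$. Take $k$ copies of $H$ and $(k-d)h$ copies of $K_{k-1,k}$. Join each vertex of degree $k-1$ in the copies of $K_{k-1,k}$ to one vertex in the copies of $H$, so that each vertex of the latter receives $k-d$ edges. The resulting graph $G$ is $k$-regular and triangle-free, and its order is
\[
n=kh+(k-d)h(2k-1)\ge\tfrac12k^2h .
\]

Let $I$ be an ID-set of $G$. In a copy of $K_{k-1,k}$, the set $I$ either contains the whole smaller side, or contains every vertex of the larger side whose outside neighbor is not in $I$. At most $k\alpha$ vertices of $I$ lie in the copies of $H$. Hence $|I|\ge(k-d)h(k-1)-k(k-d)\alpha$, and so
\[
\frac12-\frac{i(G)}n\le\frac{kh+k^2\alpha}{n}\le\frac2k+\frac{2\alpha}h=O\Big(\frac{\log k}k\Big).
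\]
Some component of $G$ satisfies the same inequality. That component contains a copy of $H$, so it is not $K_{k,k}$.
\end{proof}

\end{document}
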